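\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\cH{\mathcal H}
\def\wh{\widehat}
\def\eps{\epsilon}
\def\lopt{\lambda^{\rm (opt)}}
\def\NP{\mathrm{NP}}
\def\TV{\mathrm{TV}}

\title{When homogeneous predictors of extreme events are optimal,\\ and when they can be learned}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

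\begin{abstract}
For a regularly varying pair $(Y,X)$, Bobbia and Stoev found the best asymptotic precision $\Lambda^*$ with which a homogeneous function of $X$ predicts the extremes of $Y$. They also proved a consistency theorem under regularity conditions. We strengthen both results. First, the homogeneous optimum is the optimum over \emph{all} measurable predictors, at every alarm rate, if and only if a single tail-dependence coefficient takes the value prescribed by the exponent measure. We verify this for all max-stable and stable laws and for a broad class of linear models. For max-stable laws in any dimension, no balanced predictor of an event of probability $q$ has precision above $\Lambda^*+\sqrt{q/2}+3q^{2/3}$, and the term $\sqrt{q/2}$ is sharp. Second, a predictor computed by linear programming is strongly consistent for every angular measure. It requires no density, no continuity and no convergence in total variation. Its tuning uses only a bound, which may be arbitrarily slow, on the rate of weak convergence of the angles. A family of such rates admits a consistent procedure if and only if one rate dominates all its members.
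\end{abstract}

\noindent{\small\emph{MSC:} Primary 62G32, 60G70; secondary 60E07.\\
\emph{Keywords:} optimal prediction, regular variation, max-stable laws, tail dependence, universal consistency.}

\section{Introduction}

Suppose that a rare event $\{Y>t\}$ is to be announced on the basis of covariates $X\in\R^d$, and that alarms may be raised as often as the event occurs. The precision of an alarm is the probability that it is correct. Its largest possible value in the limit $t\to\infty$ is the \emph{optimal extremal precision} $\lopt(Y,X)$ of Verma, Stoev and Chen \cite{VSC}. The Neyman--Pearson lemma describes the best alarm at each level, but it seldom leads to a value for $\lopt$. Such values have been obtained for additive models, Gaussian copulas, bivariate max-stable laws with a density, and the logistic law \cite{BS,VSC}.

Bobbia and Stoev \cite{BS} assume that $(Y,X)$ is regularly varying and consider alarms $\{h(X)>t\}$ with $h$ homogeneous. Their Theorem 3.8 solves the resulting variational problem, whose value we denote by $\Lambda^*$. They show by example that $\lopt$ can exceed $\Lambda^*$, which raises the question of when the two agree. Their Theorem 4.1 gives predictors, fitted to exceedances, whose precision tends to $\Lambda^*$. It assumes a positive conditional density for the angular measure, continuous conditional quantiles, and a uniformly consistent estimator of these quantiles. It also requires
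\begin{equation}\label{e:BS-rate}
k_n\,\|\sigma_{t_n}-\sigma\|_{\TV}\longrightarrow0,
\end{equation}
where $k_n$ is the expected number of exceedances, $\sigma_t$ is the angular law above the threshold $t$, and $\sigma$ is its limit.

Our first result determines when the restriction to homogeneous predictors costs nothing. Let $Y'$ be a conditionally independent copy of $Y$ given $X$. The exponent measure suggests a limit $\kappa$ for $\P[Y'>t\mid Y>t]$. Put
$$
\Delta:=\limsup_{t\to\infty}\P[Y'>t\mid Y>t]-\kappa .
$$
Under regular variation alone, Theorem \ref{thm:main} gives $\Delta\ge0$ and
$$
\Lambda^*\le\lopt(Y,X)\le\Lambda^*+\sqrt\Delta .
$$
It also shows that $\Delta=0$ is necessary and sufficient for the restricted and unrestricted optima to agree at all alarm rates. Theorem \ref{thm:models} proves that $\Delta=0$ for every max-stable law and every non-Gaussian stable law, with an arbitrary spectral measure, and for linear models with Pareto or similar factors. For instance, a H\"usler--Reiss vector has $\lopt=2\{1-\Phi(\varsigma/2)\}$, where $\varsigma^2$ is an ordinary kriging variance. For max-stable laws, Theorem \ref{thm:finite} adds a sharp upper bound at finite levels that does not depend on the dimension.

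Our second result concerns inference. Theorem \ref{thm:consistency} obtains the conclusions of \cite[Theorem 4.1]{BS}, for a different and explicit estimator, with no regularity assumption on $\sigma$. In \eqref{e:BS-rate}, total variation is replaced by a metric for weak convergence, and $k_n$ is replaced by a tuning parameter that may diverge as slowly as one likes. One fixed tuning attains $\lopt$ almost surely for all max-stable laws. Theorem \ref{thm:envelope} identifies the families of convergence rates over which consistency is possible.

Several earlier works are close to ours. Rules that depend only on the angle of $X$ are known to be asymptotically Bayes optimal in classification \cite{JCS}, regression \cite{CHS} and quantile regression \cite{LDS}. These results assume that the regression or quantile function converges to a continuous limit. Cooley, Davis and Naveau \cite{CDN} approximate conditional densities through the angular measure, and Makogin, Spodarev and Sukhanov \cite{MSS} predict max-stable fields under an excursion-based criterion. Conditionally independent copies underlie the coefficient of Azadkia and Chatterjee \cite{AC}, and Ansari and Fuchs \cite{AF} use them to study its continuity. For a single covariate, Siburg and Strothmann \cite{SS} introduced the corresponding product of tail dependence functions and linked it to the Markov product of copulas under regularity conditions. Our treatment of specific models combines Blackwell's comparison of experiments \cite{Bl} with the Poisson description of conditional max-stable laws \cite{DE}. Lipschitz classes are a standard tool in learning \cite{LB}, and our negative result follows the pattern of the slow-rate constructions in \cite[Chapter 7]{DGL}.

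\emph{Outline.} Section \ref{sec:prelim} sets up the two optimization problems, and Section \ref{sec:char} compares them. Section \ref{sec:inference} treats inference. Examples are collected in Section \ref{sec:examples}, and three auxiliary proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal alarms at a fixed level}

Let $Z=(Y,X)$ take values in $\R\times\R^d$, and suppose that $q_t:=\P[Y>t]>0$ for all $t$. An \emph{alarm rule} is a Borel function $\phi:\R^d\to[0,1]$, read as the probability of raising an alarm. For $c\ge0$, let
\begin{equation}\label{e:Lambda-t}
\Lambda_t(c):=\sup\big\{\E[\phi(X)\mid Y>t]\ :\ \E[\phi(X)]\le c\,q_t\big\}.
\end{equation}
Thus $c$ bounds the ratio of the alarm rate to the event rate, and $\Lambda_t(1)$ is the best precision of a balanced alarm. The optimal extremal precision of \cite{BS,VSC} is
$$
\lopt(Y,X):=\limsup_{p\uparrow1}\ \sup\big\{\P[Y>F_Y^\leftarrow(p)\mid X\in A]\ :\ \P[X\in A]=1-p\big\}.
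$$
Taking $t=F_Y^\leftarrow(p)$ and $\phi=1_A\,q_t/(1-p)$ in \eqref{e:Lambda-t} gives
\begin{equation}\label{e:lopt-upper}
\lopt(Y,X)\le\limsup_{t\to\infty}\Lambda_t(1).
\end{equation}

For a $\sigma$-finite measure $m$ and a function $0\le f\le1$ with $\int f\,dm\le1$, put
$$
\NP_c(f,m):=\sup\Big\{\int\phi f\,dm\ :\ 0\le\phi\le1,\ \int\phi\,dm\le c\Big\}.
$$
Let $f^*(s):=\inf\{\gamma\ge0:m(f>\gamma)\le s\}$ be the decreasing rearrangement of $f$. We use the following classical form of the Neyman--Pearson lemma.

\begin{lemma}\label{l:NP}
The supremum above is attained. For $c\ge0$ and $\gamma>0$,
\begin{align}
\NP_c(f,m)&=\int_0^cf^*(s)\,ds=\inf_{\gamma'>0}\Big\{\gamma' c+\int(f-\gamma')_+\,dm\Big\},\label{e:dual}\\
\int(f-\gamma)_+\,dm&=\max_{0\le c'\le1/\gamma}\big\{\NP_{c'}(f,m)-\gamma c'\big\}.\label{e:dual2}
\end{align}
In particular, $c\mapsto\NP_c(f,m)$ is $1$-Lipschitz.
\end{lemma}

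\begin{proof}
We have $\phi f\le\gamma\phi+(f-\gamma)_+$, with equality when $1_{\{f>\gamma\}}\le\phi\le1_{\{f\ge\gamma\}}$. If $\gamma=f^*(c)>0$, some such $\phi$ has integral $c$. If $f^*(c)=0$, take $\phi=1_{\{f>0\}}$ and let $\gamma\downarrow0$. This proves attainment and \eqref{e:dual}. For \eqref{e:dual2}, take $c'=m(f>\gamma)$.
\end{proof}

With $m_t:=\P[X/t\in\cdot\,]/q_t$ and $\eta_t(x):=\P[Y>t\mid X=tx]$, we have $\Lambda_t(c)=\NP_c(\eta_t,m_t)$.

\subsection{Joint regular variation and the homogeneous optimum}

Fix a norm $\|\cdot\|$ on $\R^d$ with unit sphere $S_X$, and let $\tau(y,x):=|y|+\|x\|$.

\begin{assumption}[joint regular variation]\label{a:RV}
There are $\alpha>0$ and a measure $\mu$ on $\R^{1+d}\setminus\{0\}$ with $\mu(rA)=r^{-\alpha}\mu(A)$ for $r>0$, $\mu(\tau>1)<\infty$ and $\mu(\|x\|>1)>0$, such that
$$
\P[Z/t\in A]/q_t\longrightarrow\mu(A),\qquad t\to\infty,
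$$
for all Borel sets $A$ that are bounded away from $0$ and satisfy $\mu(\partial A)=0$.
\end{assumption}

This assumption is in force from now on. For $Y\ge0$ and $\alpha=1$, it is Assumption 3.1 of \cite{BS} with a norm as the gauge. By homogeneity, $\mu$ does not charge a nonzero level set of a $1$-homogeneous function. In particular $\mu(y>1)=1$. We write
$$
a:=\mu(y>1,\ x=0),\qquad \bar\mu:=\mu(\,\cdot\cap\{\tau>1\})/\mu(\tau>1).
$$

Let $m$ be the $x$-marginal of $\mu$ on $\R^d\setminus\{0\}$. In the coordinates $r=\|x\|$, $\theta=x/r$ and $\rho=y/r$, the restriction of $\mu$ to $\{x\ne0\}$ equals
$$
\alpha r^{-\alpha-1}dr\,\pi(d\theta)\,p_\theta(d\rho),
$$
where $\pi$ is a finite nonzero measure on $S_X$ and $p_\theta$ is a probability kernel. The counterpart of $\eta_t$ under $\mu$ is
$$
\eta(r\theta):=p_\theta\big((1/r,\infty)\big).
$$
It is nondecreasing in $r$, and $\int\eta\,dm=1-a$.

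Let $\cH$ be the class of Borel $1$-homogeneous functions $h:\R^d\to[0,\infty)$. Define
$$
C(h):=m(h>1)=\int h^\alpha\,d\pi,\qquad \Lambda(h):=\int_{\{h>1\}}\eta\,dm,
$$
and
$$
\Lambda^*(c):=\sup\{\Lambda(h):h\in\cH,\ C(h)=c\},\qquad \Lambda^*:=\Lambda^*(1).
$$
In the setting of \cite{BS}, $\Lambda^*$ is the value of the problem solved in their Theorem 3.8; see \eqref{e:angular} below. For continuous $h\in\cH$, Assumption \ref{a:RV} gives
\begin{equation}\label{e:cont-h}
\P[h(X)>t]/q_t\to C(h),\qquad \P[h(X)>t\mid Y>t]\to\Lambda(h).
\end{equation}
We also use a fact proved in \cite[Appendix B]{BS}. If a Borel function $h$ satisfies $\P[h(X)>t]\sim q_t$ and $\P[h(X)>t\mid Y>t]\to\lambda$, then the tail-dependence coefficient $\lambda(Y,h(X))$ exists and equals $\lambda$. The sets $A=\{h>t\}$ then show that $\lopt(Y,X)\ge\lambda$.

The next lemma says that homogeneity is no restriction in the limit model. It is proved in the Appendix.

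\begin{lemma}\label{l:limit}
For every $c>0$, we have $\Lambda^*(c)=\NP_c(\eta,m)$, and the supremum defining $\Lambda^*(c)$ is attained at some $h^*$. There are $h_j\in\cH$, Lipschitz on $S_X$, such that $C(h_j)=c$ and
$$
m\big(\{h_j>1\}\,\triangle\,\{h^*>1\}\big)\longrightarrow0 .
$$
In particular, $\Lambda(h_j)\to\Lambda^*(c)$.
\end{lemma}

\section{A characterization of optimality among all predictors}\label{sec:char}

We first give a general criterion. We then verify it for the standard heavy-tailed models, and finally make it quantitative for max-stable laws.

\subsection{The general criterion}

\begin{definition}
The vector $(Y,X)$ is \emph{tail sufficient} if $\Lambda_t(c)\to\Lambda^*(c)$ as $t\to\infty$, for every $c>0$.
\end{definition}

Let $Y'$ be a conditionally independent copy of $Y$ given $X$, and set
\begin{align*}
\kappa_t&:=\P[Y'>t\mid Y>t]=\int\eta_t^2\,dm_t,\\
\kappa&:=\int\eta^2\,dm=\iiint(\rho_+\wedge\rho'_+)^\alpha\,p_\theta(d\rho)\,p_\theta(d\rho')\,\pi(d\theta).
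\end{align*}
We compare the two quantities
$$
\Delta:=\limsup_{t\to\infty}\kappa_t-\kappa,\qquad
\Gamma:=\sup_{c>0}\frac{\limsup_{t\to\infty}\Lambda_t(c)-\Lambda^*(c)}{\sqrt c}.
$$

\begin{theorem}\label{thm:main}
Let Assumption \ref{a:RV} hold.

\emph{(i)} For every $c>0$ there is a Borel function $h:\R^d\to[0,\infty)$, not depending on $t$, such that
$$
\P[h(X)>t]/q_t\to c,\qquad \P[h(X)>t\mid Y>t]\to\Lambda^*(c).
$$
Hence $\liminf_t\Lambda_t(c)\ge\Lambda^*(c)$.

\emph{(ii)} We have $\liminf_t\kappa_t\ge\kappa$ and $\Delta/4\le\Gamma\le\sqrt\Delta$. In particular,
$$
\Lambda^*\le\lopt(Y,X)\le\Lambda^*+\sqrt\Delta .
$$

\emph{(iii)} The vector $(Y,X)$ is tail sufficient if and only if $\kappa_t\to\kappa$. In that case $\lopt(Y,X)=\Lambda^*$.
\end{theorem}

\begin{proof}
\emph{Part (i).} We use the functions $h_j$ of Lemma \ref{l:limit} on successive ranges of levels. Let $\delta_j:=m(\{h_j>1\}\triangle\{h^*>1\})$. By Assumption \ref{a:RV}, we can choose $T_1<T_2<\cdots$ with $T_j\ge j\sup_{S_X}h_j$ and $q_{T_{j+1}}\le2^{-j}q_{T_j}$, such that for all $t\ge T_j$,
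\begin{gather}
\big|\P[h_j(X)>t]/q_t-c\big|\le1/j,\qquad
\big|\P[h_j(X)>t\mid Y>t]-\Lambda(h_j)\big|\le1/j,\label{e:glue}\\
\P[h_{j+1}(X)>t\ge h_j(X)]\le(\delta_j+\delta_{j+1}+1/j)\,q_t.\notag
\end{gather}
Define
$$
h(x):=\sup_{j\ge1}\ \big(h_j(x)\wedge T_{j+1}\big)\,1_{\{h_j(x)>T_j\}} .
$$
Only indices $j<\|x\|$ contribute, so $h$ is finite. For $T_j\le t<T_{j+1}$,
$$
\{h>t\}=\{h_j>t\}\cup\bigcup_{i>j}\{h_i>T_i\}.
$$
The set with $i=j+1$ is contained in $\{h_{j+1}>t\}$. Moreover $\sum_{i\ge j+2}q_{T_i}\le2^{-j}q_t$. Therefore
$$
\P[h(X)>t\ge h_j(X)]\le\big(\delta_j+\delta_{j+1}+1/j+(c+1)2^{-j}\big)\,q_t .
$$
Together with \eqref{e:glue}, this proves both limits. Multiplying $1_{\{h>t\}}$ by a factor that tends to one makes it admissible in \eqref{e:Lambda-t}, which gives the last claim.

\emph{Part (ii).} Let $f:\R^d\to[0,1]$ be continuous, with compact support in $\R^d\setminus\{0\}$. Since $\mu(y=1)=0$, Assumption \ref{a:RV} gives
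$$
\int f\eta_t\,dm_t=\frac{\E[f(X/t)1_{\{Y>t\}}]}{q_t}\to\int f\eta\,dm,\qquad
\int f^2dm_t\to\int f^2dm.
$$
Put $\eps:=\|\eta-f\|_{L^2(m)}$. Expanding the squares yields
\begin{equation}\label{e:L2}
\|\eta_t-f\|^2_{L^2(m_t)}=\kappa_t-\kappa+\eps^2+o(1).
\end{equation}
Since $m$ is a Radon measure on $\R^d\setminus\{0\}$, we can make $\eps$ arbitrarily small. Hence $\liminf_t\kappa_t\ge\kappa$.

By the Cauchy--Schwarz inequality and \eqref{e:dual}, for every $\gamma>0$,
$$
\Lambda_t(c)\le\gamma c+\int(f-\gamma)_+\,dm_t+\sqrt c\,\|\eta_t-f\|_{L^2(m_t)} .
$$
Let $t\to\infty$, use \eqref{e:L2}, and take the infimum over $\gamma$. This gives
$$
\limsup_{t\to\infty}\Lambda_t(c)\le\NP_c(f,m)+\sqrt{c(\Delta+\eps^2)}
\le\Lambda^*(c)+\eps\sqrt c+\sqrt{c(\Delta+\eps^2)},
$$
where the last step uses Cauchy--Schwarz and Lemma \ref{l:limit}. Letting $\eps\downarrow0$ proves $\Gamma\le\sqrt\Delta$.

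For the other inequality, put $\Psi_t(\gamma):=\int(\eta_t-\gamma)_+dm_t$ and $\Psi(\gamma):=\int(\eta-\gamma)_+dm$. These functions take values in $[0,1]$, and
$$
\kappa_t=2\int_0^1\Psi_t(\gamma)\,d\gamma,\qquad\kappa=2\int_0^1\Psi(\gamma)\,d\gamma .
$$
Part (i) shows that $\Gamma\ge0$. Since all the $\Lambda_t$ are $1$-Lipschitz, \eqref{e:dual2} implies
$$
\limsup_{t\to\infty}\Psi_t(\gamma)\le\max_{0\le c\le1/\gamma}\big\{\Lambda^*(c)+\Gamma\sqrt c-\gamma c\big\}\le\Psi(\gamma)+\Gamma\gamma^{-1/2}.
$$
The reverse Fatou lemma now gives $\Delta\le4\Gamma$. The bounds on $\lopt$ follow from part (i) with $c=1$ and from \eqref{e:lopt-upper}.

\emph{Part (iii).} By (i), tail sufficiency means that $\Gamma=0$. By (ii), this is equivalent to $\Delta=0$, and hence to $\kappa_t\to\kappa$.
\end{proof}

\begin{remark}
When the maximizer $h^*$ is discontinuous, \eqref{e:cont-h} need not hold for it, and \cite[Corollary 3.1]{BS} shows that $\Lambda^*$ is attained for Breiman models. Part (i) shows that it is attained for every regularly varying law, by a predictor that need not be homogeneous. Continuous homogeneous predictors come arbitrarily close. If $h^*$ is continuous and $(Y,X)$ is tail sufficient, then $h^*$ itself is asymptotically optimal among all predictors.
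\end{remark}

\subsection{Models with a single large jump}

Suppose that an extreme of $Z$ is caused by one large jump, and that $X$ is obtained from the covariate part of that jump and independent noise. Then observing $X$ should be no more useful than observing that part of the jump. The next result makes this precise. The probability space may be enlarged if necessary.

\begin{proposition}\label{p:jump}
Suppose that for all large $s$ there are an event $B_s$ with $\P[B_s]\sim\P[\tau(Z)>s]$, random vectors $J_s=(J_s^Y,J_s^X)$ and $N_s$, and a probability law $Q_s$, such that conditionally on $B_s$:

\emph{(a)} the total variation distance between the law of $(J_s/s,N_s)$ and $\bar\mu\otimes Q_s$ tends to $0$;

\emph{(b)} $X=\Xi(J_s^X,N_s)$ for a Borel map $\Xi$, and $(Y-J_s^Y)/s\to0$ in probability.

\noindent Then $(Y,X)$ is tail sufficient.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$ and take $s=\delta t$. Then $\P[B_s]/q_t\to\mu(\tau>\delta)$. Given $B_s$, the limit law of $J_s/t$ is the normalized restriction of $\mu$ to $\{\tau>\delta\}$. By (b) and $\mu(y=1)=0$, the events $\{Y>t\}$ and $\{J_s^Y>t\}$ agree with conditional probability tending to one. Hence $\P[Y>t,B_s]/q_t\to\mu(y>1)=1$, that is, $\P[Y>t,B_s^c]=o(q_t)$.

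Let $f_t(x):=\P[Y>t\mid X=x]$. Then
$$
q_t\kappa_t=\E\big[2f_t(X)1_{\{Y>t\}}-f_t(X)^2\big].
$$
The contribution of $B_s^c$ is bounded above by $2\P[Y>t,B_s^c]$. On $B_s$, the integrand is bounded, so (a) and (b) apply. With $\psi_{t,\nu}(x):=f_t(\Xi(tx,\nu))$, we obtain
\begin{equation}\label{e:garble}
\kappa_t\le\int Q_s(d\nu)\int_{\{\tau>\delta\}}\big(2\psi_{t,\nu}(x)1_{\{y>1\}}-\psi_{t,\nu}(x)^2\big)\,\mu(dy,dx)+o(1).
\end{equation}

We bound the inner integral for an arbitrary Borel function $\psi:\R^d\to[0,1]$. The region $\|x\|>\delta$ contributes
$$
\int_{\{\|x\|>\delta\}}(2\psi\eta-\psi^2)\,dm\le\kappa.
$$
The region $0<\|x\|\le\delta$ contributes at most $2\mu(y>1,\,0<\|x\|\le\delta)$. Since $\mu(y>\delta,x=0)=a\delta^{-\alpha}$, the region $x=0$ contributes at most
$$
2a\psi(0)-a\delta^{-\alpha}\psi(0)^2\le a\delta^\alpha.
$$
Thus \eqref{e:garble} gives $\Delta\le2\mu(y>1,\,0<\|x\|\le\delta)+a\delta^\alpha$. Let $\delta\downarrow0$ and apply Theorem \ref{thm:main}.
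\end{proof}

Call a measure $\Pi$ on a finite-dimensional normed space \emph{TV-regular} with index $\alpha$ if the following holds. For large $s$, its restriction to the vectors of norm greater than $s$ is finite and nonzero. Under the normalized restriction, $z/s$ converges in total variation to $R\Theta$, where $\P[R>r]=r^{-\alpha}$ for $r\ge1$ and $\Theta$ is a unit vector independent of $R$.

Nonzero homogeneous exponent measures and L\'evy measures are TV-regular. By Scheff\'e's lemma, so are the Pareto and Student laws. Another example is the law of $\xi\cdot(V,W)$, where $\xi$ is standard $\alpha$-Pareto and independent of $(V,W)$, and $0<\E[\tau(V,W)^\alpha]<\infty$. Indeed, the measures $s^\alpha\P[\xi/s\in dr]$ increase to $\alpha r^{-\alpha-1}dr$.

\begin{theorem}\label{thm:models}
Let Assumption \ref{a:RV} hold. Then $Z=(Y,X)$ is tail sufficient, and $\lopt(Y,X)=\Lambda^*$, in each of the following cases.

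\emph{(i)} The law of $Z$ is TV-regular.

\emph{(ii)} $Z$ is the componentwise maximum of a Poisson process on $[0,\infty)^{1+d}\setminus\{0\}$ with TV-regular intensity. This covers every max-stable law with unit Fr\'echet margins.

\emph{(iii)} $Z$ is infinitely divisible with TV-regular L\'evy measure. This covers every $\alpha$-stable law with $0<\alpha<2$.

\emph{(iv)} $Z=\sum_{j\ge1}b_j\xi_j$, where the $\xi_j$ are iid real variables with a TV-regular law of index $\alpha$, $b_j\in\R^{1+d}$, and $\sum_j\tau(b_j)^\beta<\infty$ for some $0<\beta<1\wedge\alpha$.
\end{theorem}

\begin{proof}
We check the conditions of Proposition \ref{p:jump}.

\emph{Part (i).} Take $B_s=\{\tau(Z)>s\}$, $J_s=Z$ and $N_s=0$.

\emph{Parts (ii) and (iii).} Let $\Pi$ be the intensity or the L\'evy measure. The law of $Z$ is regularly varying with the same normalization and limit measure as $\Pi$. In case (ii) this follows from $\P[Z\not\le z]=1-\exp\{-\Pi([0,z]^c)\}$; see \cite[Chapter 5]{Re}. In case (iii) it is the tail equivalence theorem of \cite{HL}. Hence $\P[\tau(Z)>s]\sim\Pi(\tau>s)$, and the total variation limit associated with $\Pi$ is $\bar\mu$.

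By construction in case (ii), and by the L\'evy--It\^o decomposition in case (iii), we may write
$$
Z=Z_s\vee\bigvee_{\tau(z_i)>s}z_i\qquad\text{or}\qquad Z=Z_s+\sum_{\tau(z_i)>s}z_i,
$$
respectively. Here the $z_i$ are the points of a Poisson process with intensity $\Pi$, and $Z_s$ is independent of the points in $\{\tau>s\}$. Let $B_s$ be the event that there is exactly one such point, and let $J_s$ be that point. Then $\P[B_s]\sim\Pi(\tau>s)$.

Given $B_s$, the vectors $J_s$ and $Z_s$ are independent. The first follows the normalized restriction of $\Pi$ to $\{\tau>s\}$. The second has its unconditional law, which converges to that of $Z$ because $\P[Z_s\ne Z]\to0$. Conditions (a) and (b) follow, with $N_s$ the covariate part of $Z_s$ and $\Xi$ the maximum or the sum.

\emph{Part (iv).} Discard the terms with $b_j=0$. Let $A_j:=\{\tau(b_j)|\xi_j|>s\}$, and let $\zeta$ be the limit in law of $\xi_1/s$ given $|\xi_1|>s$. The tail theorem for linear series \cite{HS} gives
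$$
\frac{\P[\tau(Z)>s]}{\P[|\xi_1|>s]}\to\sum_j\tau(b_j)^\alpha,\qquad
\bar\mu=\sum_jw_j\,\P\Big[\frac{b_j\zeta}{\tau(b_j)}\in\cdot\Big],\qquad
w_j:=\frac{\tau(b_j)^\alpha}{\sum_i\tau(b_i)^\alpha}.
$$
Let $B_{s,j}$ be the event that $A_j$ occurs and no other $A_i$ does, and let $B_s:=\bigcup_jB_{s,j}$. Potter's bounds give $\P[A_j]/\P[|\xi_1|>s]=O(\tau(b_j)^\beta)$, uniformly in $j$ and in large $s$. Thus $\P[B_{s,j}\mid A_j]\to1$, and dominated convergence yields
$$
\P[B_s]\sim\P[\tau(Z)>s],\qquad \sum_j\big|\P[B_{s,j}\mid B_s]-w_j\big|\to0.
$$

The remainder $\sum_{i\ne j}b_i\xi_i$ has a law that depends on $j$, so it could reveal which factor is large. To remove this dependence, let $\xi'$ be a further independent copy of $\xi_1$. On $B_{s,j}$, set
$$
J_s:=b_j(\xi_j-\xi'),\qquad\text{so that}\qquad Z-J_s=Z^{(j)}:=b_j\xi'+\sum_{i\ne j}b_i\xi_i .
$$
For fixed $j$, conditioning on $A_j$ instead of $B_{s,j}$ changes probabilities by $o(1)$. Given $A_j$, the pair $(\xi',Z^{(j)})$ keeps its unconditional law and is independent of $\xi_j$. The vector $Z^{(j)}$ has the law of $Z$, and $\xi_j/s\to\zeta/\tau(b_j)$ in total variation.

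The variable $\zeta$ has a Lebesgue density, and translation is continuous in $L^1(\R)$. Therefore $(\xi_j-u)/s$ has the same total variation limit for every fixed $u$. Integrating over $(\xi',Z^{(j)})$ shows that, given $B_{s,j}$, the pair $(J_s/s,Z-J_s)$ converges in total variation to the product of the laws of $b_j\zeta/\tau(b_j)$ and $Z$. Mixing over $j$, its limit given $B_s$ is $\bar\mu\otimes\P[Z\in\cdot\,]$. Hence (a) and (b) hold with $N_s=X-J_s^X$.
\end{proof}

\begin{remark}
In cases (ii)--(iv), the angles of $Z$ need not converge in total variation. For example, a linear model can have a Lebesgue density while its angular measure is discrete. Theorems \ref{thm:main} and \ref{thm:models} also show that $\Lambda^*$ is the minimum of $\lopt$ over all laws with exponent measure $\mu$. In particular, a nonnegative regularly varying vector is at least as predictable as its max-stable attractor.
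\end{remark}

\subsection{Max-stable laws: A sharp bound at finite levels}

Strictly increasing marginal transformations do not change the prediction problem, so we work with unit Fr\'echet margins.

\begin{theorem}\label{thm:finite}
Let $(Y,X)$ be max-stable with unit Fr\'echet margins. For all $t>0$, with $q=q_t=1-e^{-1/t}$,
\begin{equation}\label{e:finite}
\Lambda_t(1)\le\Lambda^*+\sqrt{q/2}+3q^{2/3}.
\end{equation}
The supremum of $\Lambda_t(1)-\Lambda^*$ over all dimensions $d$ and all such laws is asymptotically equivalent to $\sqrt{q/2}$ as $t\to\infty$.
\end{theorem}

\begin{proof}
\emph{The upper bound.} Put $\ell:=1/t$, so that $q\le\ell\le q/(1-q)$. The vector $Z/t$ is the componentwise maximum of a Poisson process $\{(y_i,x_i)\}$ with intensity $\ell\mu$. Let $\mathcal F$ be generated by the point process of the nonzero $x_i$. Then $X$ is $\mathcal F$-measurable. By the marking theorem and a union bound,
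$$
\P[Y>t\mid\mathcal F]\le\ell a+\sum_{i:\,x_i\neq0}\eta(x_i)=\ell a+e_1+e_2+e_+ .
$$
Here $e_1\ge e_2\ge\cdots$ are the ordered positive values of the $\eta(x_i)$, padded with zeros if necessary, and $e_+:=\sum_{i\ge3}e_i$. The sequence $(e_i)$ has the law of $(\eta^*(s_i))$, where $s_1<s_2<\cdots$ is a Poisson process of rate $\ell$ on $(0,\infty)$.

Since $s\eta^*(s)\le\int_0^s\eta^*$ and $\int_0^\infty\eta^*=1-a$, we have
\begin{equation}\label{e:hardy}
\int_0^\infty s^{k-1}\eta^*(s)^k\,ds\le\frac{(1-a)^k}{k},\qquad k=1,2,3.
\end{equation}
The interval $(0,s)$ contains at least one point with probability at most $\ell s$, and at least two with probability at most $(\ell s)^2/2$. The Mecke formula \cite[Chapter 4]{LP} and \eqref{e:hardy} therefore give
$$
\E[e_2^2]\le\E\sum_{i\ge2}e_i^2\le\ell^2\int_0^\infty s\,\eta^*(s)^2ds\le\frac{\ell^2}2 .
$$
Expand $e_+^3$ into terms $e_i^3$, $3e_i^2e_j$ and $e_ie_je_k$ with distinct indices. In the first kind of term, $s_i$ has at least two predecessors. In the second, it has a predecessor other than $s_j$. The multivariate Mecke formula and \eqref{e:hardy} give
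$$
\E[e_+^3]\le\Big(\frac16+\frac32+1\Big)\ell^3(1-a)^3 .
$$
Since $(8/3)^{1/3}<3/2$, it follows that $\|\ell a+e_+\|_{L^3}\le3\ell/2$.

Now let $\E[\phi(X)]\le q$ and put $\gamma:=\eta^*(1)$. By Lemmas \ref{l:NP} and \ref{l:limit},
$$
\E[\phi(X)e_1]\le\gamma q+\E\sum_i(e_i-\gamma)_+\le\ell\gamma+\ell\int_0^\infty(\eta^*-\gamma)_+\,ds=\ell\Lambda^* .
$$
Applying H\"older's inequality to the other two terms, we get
$$
q\Lambda_t(1)\le\ell\Big(\Lambda^*+\sqrt{q/2}+\tfrac32q^{2/3}\Big).
$$
This implies \eqref{e:finite}, because $\ell\le q/(1-q)$ and $\Lambda_t(1)\le(1-q)\Lambda_t(1)+q$.

\emph{Sharpness.} Let $A_j,A'_j$, $j\le d$, be independent unit Fr\'echet variables. For $\eps\in(0,1)$, set
$$
Y:=\frac1d\max_{j\le d}A_j,\qquad X_j:=\eps A_j\vee(1-\eps)A_j'.
$$
This vector is max-stable with unit Fr\'echet margins. The measure $m$ lives on the coordinate axes, and $\eta(x)=\eps1_{\{x_j>\eps d\}}$ on the $j$th axis. Thus $m(\eta=\eps)=1/\eps\ge1$ and $\Lambda^*=\eps$.

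The events $\{X_j=\eps A_j\}$ have probability $\eps$ and are independent of each other and of $X$. With $M:=\#\{j:X_j>\eps dt\}$, it follows that
$$
\P[Y>t\mid X]\ge1-(1-\eps)^M .
$$
Choose $\eps=\sqrt{q/2}$. The variable $M$ is binomial with parameters $d$ and $1-e^{-\ell/(\eps d)}$. For fixed $d\ge2$, this gives $\P[M\ge2]\sim(1-1/d)q$. The alarm $\{M\ge2\}$ is therefore admissible for large $t$, and
$$
\Lambda_t(1)-\Lambda^*\ge(2\eps-\eps^2)\frac{\P[M\ge2]}q-\eps=\Big(1-\frac2d+o(1)\Big)\sqrt{q/2}.
$$
Since $d$ is arbitrary, the proof is complete.
\end{proof}

Because \eqref{e:finite} does not involve $d$, it extends to infinitely many covariates, such as the whole past of a time series.

\begin{corollary}\label{c:infinite}
Let $(Y,X_1,X_2,\dots)$ be max-stable with unit Fr\'echet margins, and let $\Lambda_d^*$ be the homogeneous optimum for the first $d$ covariates. The best balanced precision based on all the covariates converges to $\sup_d\Lambda_d^*$ as $t\to\infty$.
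\end{corollary}

\begin{proof}
Replace an alarm rule $\phi$ by $\E[\phi\mid X_1,\dots,X_d]$. This preserves the alarm rate, and the precision converges as $d\to\infty$ by martingale convergence. So \eqref{e:finite} holds for the full sequence, with $\sup_d\Lambda^*_d$ in place of $\Lambda^*$. Theorem \ref{thm:main}(i) gives the matching lower bound.
\end{proof}

\section{Statistical inference}\label{sec:inference}

\subsection{Setup and the estimator}

As in \cite[Section 4]{BS}, we now take $Y\ge0$ and $\alpha=1$. Let $\sigma_t$ be the law of $Z/\tau(Z)$ given $\tau(Z)>t$, and let $\sigma$ be its weak limit. Write $(u,w)$ for a point of the sphere $\{\tau=1\}$, and $\sigma(f)$ for $\int f\,d\sigma$. Then
\begin{equation}\label{e:angular}
C(h)=\frac{\sigma(h(w))}{\sigma(u)},\qquad\Lambda(h)=\frac{\sigma(u\wedge h(w))}{\sigma(u)} .
\end{equation}
These are the constraint and precision functionals of \cite{BS}, except that we divide the former by $\sigma(u)$.

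Put $\lambda(h):=\Lambda(h/C(h))$ if $0<C(h)<\infty$, and $\lambda(h):=0$ if $C(h)=0$. For continuous $h$ with $C(h)>0$, this is the tail-dependence coefficient $\lambda(Y,h(X))$, by \eqref{e:cont-h}. From \eqref{e:angular},
\begin{equation}\label{e:rescale}
\lambda(h)\le\Lambda^*,\qquad|\Lambda(h)-\lambda(h)|\le|C(h)-1| .
\end{equation}
For a fitted predictor, these functionals describe its performance on a new observation, given the training data.

Let $d_W$ be the $1$-Wasserstein distance for the norm $\tau$. Regular variation alone gives $d_W(\sigma_t,\sigma)\to0$. On the sphere we have $d_W(P,Q)\le2\|P-Q\|_{\TV}$, where $\|P-Q\|_{\TV}:=\sup_A|P(A)-Q(A)|$.

Let $Z_1,\dots,Z_n$ be independent copies of $Z$. Given a threshold $t_n$, put $k_n:=n\P[\tau(Z)>t_n]$. Let $\wh\sigma_n$ be the empirical law of the points $(u_i,w_i):=Z_i/\tau(Z_i)$ with $\tau(Z_i)>t_n$. Let $\cH_L$ consist of the $h\in\cH$ that are bounded by $L$ and $L$-Lipschitz on $S_X$. Our estimator is
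\begin{equation}\label{e:estimator}
\wh h_n\in\operatorname{argmax}\big\{\wh\sigma_n(u\wedge h(w))\ :\ h\in\cH_{L_n},\ \wh\sigma_n(h(w))=\wh\sigma_n(u)\big\}.
\end{equation}

This reduces to a finite linear program. For the exceedances with $w_i\ne0$, put $\theta_i:=w_i/\|w_i\|$. One maximizes $\sum_iu_i\wedge(\|w_i\|g_i)$ over $g_i\in[0,L_n]$, subject to $|g_i-g_j|\le L_n\|\theta_i-\theta_j\|$ and the linear constraint in \eqref{e:estimator}. We select the lexicographically smallest solution and extend it to $S_X$ by McShane's formula,
$$
\wh h_n(\theta):=L_n\wedge\min_i\big(g_i+L_n\|\theta-\theta_i\|\big).
$$
If there are no such exceedances, or if the program is infeasible, we set $\wh h_n(x):=\|x\|$.

\subsection{Consistency for every angular measure}

\begin{theorem}\label{thm:consistency}
Let Assumption \ref{a:RV} hold with $Y\ge0$ and $\alpha=1$. Suppose that $t_n\to\infty$, $L_n\to\infty$, and
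\begin{equation}\label{e:tuning}
L_n\big\{d_W(\sigma_{t_n},\sigma)+k_n^{-1/(d+2)}\big\}\longrightarrow0 .
\end{equation}
Then the following limits hold in probability. They hold almost surely if $k_n/(\log n)^3\to\infty$.

\emph{(i)} $C(\wh h_n)\to1$.

\emph{(ii)} $\Lambda(\wh h_n)\to\Lambda^*$ and $\lambda(\wh h_n)\to\Lambda^*$.

\emph{(iii)} If $(Y,X)$ is tail sufficient, then $\lambda(\wh h_n)\to\lopt(Y,X)$.
\end{theorem}

\begin{remark}
If $k_n\to\infty$ and \eqref{e:BS-rate} holds, then \eqref{e:tuning} holds with $L_n=\log k_n$. More generally, for every law and all thresholds with $t_n,k_n\to\infty$, it holds whenever $L_n$ grows slowly enough. Parts (i) and (ii) are the first two conclusions of \cite[Theorem 4.1]{BS}. Their third conclusion follows from \eqref{e:rescale}, since every homogeneous competitor satisfies $\Lambda(h)\le\Lambda^*+|C(h)-1|$. Part (iii) extends the comparison to all measurable predictors.
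\end{remark}

We need a standard sampling bound, proved in the Appendix.

\begin{lemma}\label{l:sampling}
There is a constant $K$, depending only on $d$ and the norm, with the following property. With probability at least $1-e^{-k_n/8}-\exp\{-(k_n/2)^{1/3}/2\}$, there is at least one exceedance and $d_W(\wh\sigma_n,\sigma_{t_n})\le Kk_n^{-1/(d+2)}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:consistency}]
By Lemma \ref{l:sampling} and \eqref{e:tuning}, $L_nd_W(\wh\sigma_n,\sigma)\to0$ in probability. Under the additional condition on $k_n$, the Borel--Cantelli lemma makes this almost sure. By the subsequence principle, it suffices to prove (i) and (ii) along a realization on which this convergence holds.

Every $h\in\cH_L$ is $3L$-Lipschitz on $\R^d$. This follows from the inequality
$$
\|x'\|\cdot\Big\|\frac{x}{\|x\|}-\frac{x'}{\|x'\|}\Big\|\le2\|x-x'\|.
$$
Hence $\wh\sigma_n(u)\to\sigma(u)>0$, and
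\begin{equation}\label{e:uniform}
\sup_{h\in\cH_{L_n}}\Big\{\big|(\wh\sigma_n-\sigma)(h(w))\big|+\big|(\wh\sigma_n-\sigma)(u\wedge h(w))\big|\Big\}\longrightarrow0 .
\end{equation}

Fix $\eps>0$. By Lemma \ref{l:limit}, there is an $h\in\cH$, Lipschitz on $S_X$, with $C(h)=1$ and $\Lambda(h)>\Lambda^*-\eps$. The ratios $r_n:=\wh\sigma_n(u)/\wh\sigma_n(h(w))$ tend to one. Thus $r_nh$ is feasible in \eqref{e:estimator} for all large $n$.

The constraint in \eqref{e:estimator} and \eqref{e:uniform} now give (i). The optimality of $\wh h_n$ and \eqref{e:uniform} give
$$
\liminf_n\Lambda(\wh h_n)\ge\lim_n\Lambda(r_nh)=\Lambda(h)>\Lambda^*-\eps .
$$
Since $\eps$ is arbitrary, (ii) follows from (i) and \eqref{e:rescale}. Part (iii) follows from Theorem \ref{thm:main}.
\end{proof}

By a \emph{standard Breiman law} we mean the law of $Z=\xi\cdot(V,W)$, where $\xi$ is standard $1$-Pareto and independent of $(V,W)$, $V\ge0$, and $\E[V]$ and $\E\|W\|$ are positive and finite. These laws are tail sufficient by Theorem \ref{thm:models}(i). For them,
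$$
C(h)=\E[h(W)]/\E[V],\qquad \Lambda(h)=\E[V\wedge h(W)]/\E[V].
$$
Write $R:=\tau(V,W)$. The measures $\sigma_t$ and $\sigma$ are the laws of $(V,W)/R$ tilted by $R\wedge t$ and by $R$, respectively. Consequently,
\begin{equation}\label{e:breiman-rate}
\|\sigma_t-\sigma\|_{\TV}\le\E[R\,1_{\{R>t\}}]/\E[R].
\end{equation}

\begin{corollary}\label{c:one-rule}
Take $t_n=\sqrt n$ and $L_n=\log n$. Then $C(\wh h_n)\to1$ and $\lambda(\wh h_n)\to\lopt(Y,X)$ almost surely for each of the following laws:

\emph{(i)} every max-stable law with unit Fr\'echet margins;

\emph{(ii)} every finite linear model with independent standard $1$-Pareto factors that satisfies the assumptions of this section;

\emph{(iii)} every standard Breiman law with $\E[R\log_+R]<\infty$.
\end{corollary}

The proof is in the Appendix. The models in (ii) are used in the simulations of \cite{BS}, but their angular measures are discrete, so they fall outside the consistency theorem of that paper.

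\subsection{On the necessity of a rate}

A \emph{rate} is a nonincreasing function $\omega:[1,\infty)\to(0,1]$ that tends to $0$. A \emph{procedure} is a sequence of measurable maps from samples of size $n$ to continuous elements $\wh h_n$ of $\cH$. The next theorem shows that the prior information used in \eqref{e:tuning} is needed by every procedure.

\begin{theorem}\label{thm:envelope}
Let $d\ge2$, and let $\Omega$ be a nonempty family of rates. The following are equivalent.

\emph{(i)} There is a rate $\omega^*$ such that $\omega=O(\omega^*)$ for every $\omega\in\Omega$.

\emph{(ii)} Some procedure has $C(\wh h_n)\to1$ and $\lambda(\wh h_n)\to\Lambda^*$ almost surely, for every law such that $d_W(\sigma_t,\sigma)=O(\omega(t))$ for some $\omega\in\Omega$.

\emph{(iii)} Some procedure has $\lambda(\wh h_n)\to\Lambda^*$ in probability, for every standard Breiman law such that $\|\sigma_t-\sigma\|_{\TV}=O(\omega(t))$ for some $\omega\in\Omega$.

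\noindent In particular, no procedure is consistent for all standard Breiman laws.
\end{theorem}

\begin{proof}
To see that (i) implies (ii), apply Theorem \ref{thm:consistency} with $t_n=\sqrt n$ and $L_n=(\log n)\wedge\omega^*(\sqrt n)^{-1/2}$. Here $k_n=n^{1/2+o(1)}$ by regular variation. Clearly (ii) implies (iii). The family of all rates violates (i), since $\sqrt{\omega^*}$ is not $O(\omega^*)$. So the final assertion follows from the equivalence.

It remains to show that (iii) implies (i). Fix a procedure as in (iii). We will force it to give a very large weight to some direction, and then place false alarms in that direction beyond the range of the sample.

\emph{Step 1: A family of laws.} Fix distinct points $\theta_0,\theta_1,\ldots\in S_X$, and put $\eps_i:=4^{-i}$. Levels $T_0=1$ and $T_i\ge2T_{i-1}$ will be chosen below. For sets $I,D$ of positive integers, let $P_{I,D}$ be the standard Breiman law in which $(V,W)$ has the following atoms, with the remaining mass at the origin:
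$$
\begin{array}{lll}
3\cdot(1,\theta_0)&\text{with probability }1/3,&\\
T_{i-1}\cdot(1,\eps_i^2\theta_i)&\text{with probability }\eps_i/T_{i-1},& i\in I,\\
T_i\cdot(0,\theta_i)&\text{with probability }\eps_i/T_i,& i\in D.
\end{array}
$$
Write $g_i:=h(\theta_i)$ and $v:=\E[V]=1+\sum_{i\in I}\eps_i\in[1,4/3]$. Then
\begin{equation}\label{e:atoms}
\begin{aligned}
vC(h)&=g_0+\sum_{i\in I}\eps_i^3g_i+\sum_{i\in D}\eps_ig_i,\\
v\Lambda(h)&=(1\wedge g_0)+\sum_{i\in I}(\eps_i\wedge\eps_i^3g_i) .
\end{aligned}
\end{equation}
The choice $g_0=v$ and $g_i=0$ for $i\ge1$ shows that $\Lambda^*\ge3/4$ for all these laws.

For $F\subset\{1,\dots,j-1\}$, let $P^{F,j}:=P_{F\cup\{j\},F}$. This law involves only $T_0,\dots,T_{j-1}$. By \eqref{e:breiman-rate}, it has $\sigma_t=\sigma$ for large $t$, so the procedure is consistent for it.

\emph{Step 2: Nearly optimal predictors are large at $\theta_j$.} We claim that under $P^{F,j}$,
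\begin{equation}\label{e:spike}
C(h)=1\ \text{ and }\ \Lambda(h)>\Lambda^*-\eps_j/8\qquad\text{imply}\qquad g_j\ge\frac1{2\eps_j^2}.
\end{equation}
Suppose that $C(h)=1$ and $g_j<1/(2\eps_j^2)$. Put $x:=\eps_j-\eps_j^3g_j>\eps_j/2$. Since $vC(h)=v\ge1+\eps_j$,
$$
(g_0-1)_++\sum_{i\in F}(\eps_i^3+\eps_i)g_i\ge x .
$$
We can therefore decrease $vC(h)$ by exactly $x$, by lowering the $g_i$ with $i\in F$ and the part of $g_0$ above $1$. By \eqref{e:atoms}, this decreases $v\Lambda(h)$ by at most $x/2$. Raising $g_j$ to $\eps_j^{-2}$ then increases both quantities by $x$. The new predictor is calibrated, and its precision is larger by at least $x/(2v)>\eps_j/8$. This proves \eqref{e:spike}.

\emph{Step 3: Choice of the levels.} Suppose that $T_0,\dots,T_{j-1}$ have been fixed. There are finitely many sets $F\subset\{1,\dots,j-1\}$. Hence we can choose $n_j>n_{j-1}$, with $n_0:=0$, such that under each $P^{F,j}$ we have $\lambda(\wh h_{n_j})>\Lambda^*-\eps_j/8$ with probability at least $1-1/j$. Set $T_j:=\max\{2T_{j-1},jn_j\}$.

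Define the rate $\omega^*(t):=\eps_j$ for $T_j\le t<T_{j+1}$. If (i) fails, some $\omega\in\Omega$ is not $O(\omega^*)$. Since $\omega$ is nonincreasing, the set $I:=\{j\ge1:\omega(T_j)\ge\eps_j\}$ is then infinite. Let $P:=P_{I,I}$.

The two atoms with index $i$ have norm at most $T_i$ and together contribute at most $3\eps_i$ to $\E[R]$. Also $\E[R]\ge1$. For $t\ge6$, let $j$ be the least element of $I$ with $T_j>t$. Then \eqref{e:breiman-rate} gives
$$
\|\sigma_t-\sigma\|_{\TV}\le4\eps_j\le4\omega(T_j)\le4\omega(t).
$$
Thus $P$ belongs to the class in (iii).

\emph{Step 4: The procedure fails under $P$.} Let $j\in I$ and $F:=I\cap[1,j)$. The laws $P$ and $P^{F,j}$ differ by at most $1/T_j$ in total variation. Their samples of size $n_j$ therefore differ by at most $1/j$. By \eqref{e:spike}, with $P$-probability at least $1-2/j$, some positive multiple $h$ of $\wh h_{n_j}$ satisfies
$$
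g_0+\sum_{i\in I,\,i\le j}\eps_i^3g_i\le\frac43,\qquad g_j\ge\frac1{2\eps_j^2}.
$$
Evaluating \eqref{e:atoms} under $P$, we get $C(h)\ge\eps_jg_j/v\ge3/(8\eps_j)$, and so
$$
\lambda(\wh h_{n_j})=\Lambda\big(h/C(h)\big)\le\frac{4}{3C(h)}+\sum_{i>j}\eps_i\le4\eps_j .
$$
Thus $\lambda(\wh h_{n_j})\to0$ in probability along $j\in I$, although $\Lambda^*\ge3/4$. This contradicts (iii).
\end{proof}

\section{Examples}\label{sec:examples}

The first example gives a closed form for $\lopt$. The others show the limits of the results in Section \ref{sec:char}.

\begin{example}[H\"usler--Reiss and Brown--Resnick models]
Let $(G_0,\dots,G_d)$ be centered Gaussian, and put
$$
V:=e^{G_0-\operatorname{Var}(G_0)/2},\qquad W_i:=e^{G_i-\operatorname{Var}(G_i)/2}.
$$
Let $(Y,X)$ be max-stable with exponent measure $\int_0^\infty\P[r\cdot(V,W)\in\cdot\,]\,r^{-2}dr$. Choose weights $\beta_i$ with $\sum_{i=1}^d\beta_i=1$ that minimize the variance of $G_0-\sum_{i=1}^d\beta_iG_i$, and call the minimum $\varsigma^2$. Then
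\begin{equation}\label{e:HR}
\lopt(Y,X)=2\{1-\Phi(\varsigma/2)\},
\end{equation}
where $\Phi$ is the standard normal distribution function.

By Theorem \ref{thm:models}, it suffices to compute $\Lambda^*$. The computation uses the log-normal structure familiar from conditional simulation \cite{DER}. By minimality, the residual $G_0-\sum_i\beta_iG_i$ is uncorrelated with the differences $G_i-G_j$, $i,j\ge1$. Let $H$ be the multiple of $\exp(\sum_i\beta_iG_i)$ with mean one, and let $\widetilde\E$ denote expectation under the measure $H\,d\P$. This change of measure only shifts the Gaussian mean. Under it, $V/H$ is log-normal with mean one and log-variance $\varsigma^2$. It is independent of $W/H$, which is a function of the differences. If $C(h)=\widetilde\E[h(W/H)]=1$, Jensen's inequality gives
$$
\Lambda(h)=\widetilde\E\big[(V/H)\wedge h(W/H)\big]\le\widetilde\E\big[(V/H)\wedge1\big]=2\{1-\Phi(\varsigma/2)\}.
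$$
Equality holds for $h(x)\propto\prod_ix_i^{\beta_i}$ on $(0,\infty)^d$.

By Corollary \ref{c:infinite}, formula \eqref{e:HR} also holds for countably many observation sites, with $\varsigma^2$ the infimum of the kriging variances over finite sets of sites.
\end{example}

\begin{example}[convergence of the angles in total variation is not enough]
Let $(U,(1-U)\Theta)$ have any angular law $\sigma$ for which $U$ has a conditional density given $\Theta$. Let $\xi$ be an independent standard $1$-Pareto variable, and set
$$
\xi':=1+\frac{\lfloor\xi(1-U)\rfloor}{1-U},\qquad(Y,X):=\xi'\cdot\big(U,(1-U)\Theta\big).
$$
Since $\xi+1-(1-U)^{-1}\le\xi'\le\xi+1$, we have $t\P[\xi'>t\mid U,\Theta]\to1$ boundedly. Hence $(Y,X)$ is regularly varying and $\sigma_t\to\sigma$ in total variation.

The fractional part of $\|X\|$ is $1-U$, so $X$ determines $Y$ and $\lopt=1$. On the other hand $\Lambda^*<1$, because $C(h)=\Lambda(h)=1$ would force $U=(1-U)h(\Theta)$ almost surely. Thus Assumption 4.1 of \cite{BS} does not imply tail sufficiency.
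\end{example}

\begin{example}[the condition on the factors cannot be dropped]
Let $Y=\xi_1$ and $X=\xi_1+\sqrt2\,\xi_2$, with independent standard $1$-Pareto factors. Calibration forces $h(x)=x/(1+\sqrt2)$ for $x>0$, so Theorem \ref{thm:models}(iv) gives $\lopt=\Lambda^*=\sqrt2-1$. Replacing the factors by their integer parts leaves $\mu$ unchanged. But then $X$ determines $Y$, and $\lopt=1$.
\end{example}

\begin{example}[the bound $\Gamma\le\sqrt\Delta$ is sharp]
Let $\xi,\xi'$ be standard $1$-Pareto and let $B$ be Bernoulli with mean $\eps\in(0,1]$, all independent. Put $Y=B\xi$ and $X=(\xi',1/\xi)$. Then $\eta=0$, whereas $\P[Y>t\mid X]=\eps1_{\{\xi>t\}}$. Hence $\kappa_t=\eps$ and $\Lambda_t(c)=1\wedge\eps c$. This gives $\Delta=\eps$ and $\Gamma=\sqrt\eps$.
\end{example}

\section{Discussion and open questions}

For max-stable laws, stable laws and Pareto-type linear models, the variational problem of \cite{BS} gives the best extremal precision available to any predictor. For a general regularly varying law it gives an attainable lower bound, and the gap is controlled by $\Delta$.

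Several questions remain. The condition $\Delta=0$ characterizes optimality at all alarm rates together. For the single rate $c=1$, we have shown only that it is sufficient. We have used a norm as the radial function, whereas Theorem 3.8 of \cite{BS} also allows degenerate gauges. Our inference results concern the estimator \eqref{e:estimator}, and we make no claim about the quantile forests used in \cite{BS}. They also take the tail index and the marginal standardization as known. Rates for the excess precision, and the effect of estimating the margins, are left open.

\appendix

\section{Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma \ref{l:limit}]
The choice $\phi=1_{\{h>1\}}$ shows that $\Lambda^*(c)\le\NP_c(\eta,m)$. Conversely, let $\phi$ attain $\NP_c(\eta,m)$. Define $h\in\cH$ by
$$
h(\theta)^\alpha:=\int_0^\infty\phi(r\theta)\,\alpha r^{-\alpha-1}dr,\qquad\theta\in S_X,
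$$
with $h(\theta):=0$ on the $\pi$-null set where the integral diverges. On almost every ray, $1_{\{h>1\}}$ and $\phi$ have the same integral. Hence $C(h)\le c$. If $h(\theta)>0$, the monotonicity of $\eta$ along the ray gives
$$
\big(1_{\{rh(\theta)>1\}}-\phi(r\theta)\big)\big(\eta(r\theta)-\eta(\theta/h(\theta))\big)\ge0 .
$$
Integrating in $r$ and then in $\theta$, we find $\Lambda(h)\ge\int\phi\eta\,dm$. Adding a suitable nonnegative constant to $h^\alpha$ on $S_X$ gives $h^*$ with $C(h^*)=c$ and $\Lambda(h^*)\ge\Lambda(h)$. This proves the first assertion.

For $h\in\cH$ we have
$$
m\big(\{h>1\}\triangle\{h^*>1\}\big)=\int\big|h^\alpha-(h^*)^\alpha\big|\,d\pi .
$$
Strictly positive Lipschitz functions on $S_X$ are dense in the nonnegative part of $L^1(\pi)$. Choose such functions $\psi_j\to(h^*)^\alpha$, and rescale them to have integral $c$. Since $S_X$ is compact, the functions $h_j:=\psi_j^{1/\alpha}$ are Lipschitz on $S_X$. Their homogeneous extensions have the required properties.
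\end{proof}

\begin{proof}[Proof of Lemma \ref{l:sampling}]
By Chernoff's bound, the number of exceedances is at least $k_n/2$ with probability at least $1-e^{-k_n/8}$. Given that this number is $k\ge1$, the angles are iid with law $\sigma_{t_n}$.

Put $\delta:=k^{-1/(d+2)}$, and partition the $d$-dimensional sphere $\{\tau=1\}$ into $M=O(\delta^{-d})$ Borel sets $A_i$ of diameter at most $\delta$. Match the common mass of the two measures within each cell, and move the rest at cost at most $2$. This gives
$$
d_W(\wh\sigma_n,\sigma_{t_n})\le\delta+\sum_{i=1}^M|\wh\sigma_n(A_i)-\sigma_{t_n}(A_i)| .
$$
By Cauchy--Schwarz, the conditional mean of the right side is at most $\delta+\sqrt{M/k}=O(\delta)$. Changing one angle changes $d_W$ by at most $2/k$. By McDiarmid's inequality, $d_W$ exceeds its conditional mean by more than $\delta$ with probability at most $\exp(-k\delta^2/2)\le\exp(-k^{1/3}/2)$. Using $k\ge k_n/2$ completes the proof.
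\end{proof}

\begin{proof}[Proof of Corollary \ref{c:one-rule}]
All these laws are tail sufficient by Theorem \ref{thm:models}, and $k_n$ is of order $\sqrt n$. By Theorem \ref{thm:consistency}, it suffices to show that $d_W(\sigma_t,\sigma)=o(1/\log t)$. In case (iii), this follows from \eqref{e:breiman-rate}.

In cases (i) and (ii), $Z$ is the maximum of Poisson points or the sum of finitely many independent terms. Let $J$ be the point or term of largest norm, and let $M_2$ be the second largest norm, taken to be $0$ if there is only one term. Then $\tau(Z-J)\le K_0M_2$ for a constant $K_0$.

For large $t$, the expected number of points or terms with norm above $t$ and direction in a Borel set $A$ is exactly $K_1\sigma(A)/t$, where $K_1>0$ is a constant. The number with norm above $t$ has second factorial moment $O(t^{-2})$. Hence, uniformly in $A$,
$$
\P[M_2>t]=O(t^{-2}),\qquad\P\big[\tau(J)>t,\ J/\tau(J)\in A\big]=K_1\sigma(A)/t+O(t^{-2}).
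$$

Take $s=t^{2/3}$. Outside an event of probability $O(s^{-2}+st^{-2})=O(t^{-4/3})$, we have $\tau(Z-J)\le s<|\tau(J)-t|$. In that case $\tau(Z)>t$ holds if and only if $\tau(J)>t$. When both hold, the directions of $Z$ and $J$ are within $2s/t$ of each other. Since $\P[\tau(Z)>t]\sim K_1/t$, testing against $1$-Lipschitz functions gives $d_W(\sigma_t,\sigma)=O(t^{-1/3})$.
\end{proof}

\end{document}
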